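\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Bray's law for disordered vector magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bray predicted in 1987 that the averaged spin autocorrelation of a dilute magnet with continuous symmetry decays in the Griffiths phase as $\exp(-B\sqrt t)$. We prove this law, up to constants in the exponent, for the $O(N)$ models on $\Z^d$, $N\ge2$, $d\ge3$, at low temperature in an explicit range of concentrations that extends past the percolation threshold. Below the threshold we also find the low temperature limit of $B$. The upper bound holds for all bounded i.i.d.\ couplings that satisfy an averaged mixing condition.
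\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the long time behavior of the Langevin dynamics of classical $O(N)$ spins on $\Z^d$ with random couplings. Such a system can be paramagnetic and still contain arbitrarily large ordered regions. This regime is known as the Griffiths phase \cite{Gr,Vo}, and the predictions for it come in two kinds. A region of Ising spins reverses by crossing a barrier, which leads to the averaged decay $\exp(-c(\log t)^{d/(d-1)})$ \cite{RSP,DRS}. The corresponding upper bound was proved by Cesi, Maes and Martinelli under a mixing hypothesis \cite{CMM}. In \cite{ACCMM} the hypothesis was verified in a part of the Griffiths phase and the bound was shown to be sharp. A region of $n$ vector spins can instead turn as a whole, in a time of order $n$. Weighing $e^{-t/n}$ against the probability $e^{-cn}$ of the region, Bray \cite{B1,B2} arrived at the law $\exp(-B\sqrt t)$. To our knowledge this second law has not been proved. The closest rigorous work is that of Guionnet and Zegarli\'nski \cite{GZ1,GZ2}, who obtained almost sure subexponential upper bounds for continuous spins.

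Each direction has its own obstacle. For a region of arbitrary shape, the available lower bounds on the spectral gap are exponentially small in a power of its size, and these cannot produce a stretched exponential after averaging. We do not estimate that gap. We represent the spins of the rare regions as a mixture of states in which random clusters can be rotated independently, and the reciprocal of the cluster size then controls the decay of every observable with zero rotational average. For the lower bound one needs ordered finite subgraphs of $\Z^d$, while for $N\ge3$ the classical proof of order \cite{FSS} requires a torus. We therefore embed a subdivided torus in the lattice and prove an infrared bound on it.

We now fix the setting. Let $N\ge2$ and $\beta>0$, and let $\Sp$ be the unit sphere of $\R^N$ with its uniform probability measure. The nearest neighbor edges of $\Z^d$ carry i.i.d.\ couplings $J_e\in[-1,1]$, with law $\P$ and expectation $\E$. Put
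\[
H(s)=\beta\sum_{xy}J_{xy}\,s_x\cdot s_y,\qquad
\cL=\sum_x\big(\Delta_x+\nabla_xH\cdot\nabla_x\big),\qquad s\in\Sp^{\Z^d},
\]
where $\nabla_x$ and $\Delta_x$ are the spherical gradient and Laplacian in $s_x$. Let $P_t=e^{t\cL}$. For a finite set $U$, we write $\mu_U^\tau$ for the probability measure with density proportional to $e^{H}$ on the configurations equal to $\tau$ outside $U$.

Given $\ell\ge1$, divide $\Z^d$ into \emph{blocks} $\ell i+\{0,\dots,\ell-1\}^d$, labeled by $i\in\Z^d$. A set of blocks is identified with its union. Let $Q_r(i)=\{j:|j-i|_\infty\le r\}$ and
\[
\delta_r(i)=\sup\big\|\mu_U^\tau|_i-\mu_U^{\tau'}|_i\big\|.
\]
Here $|_i$ denotes the marginal on the block $i$, and the norm is the $L^1$ distance of the densities. The supremum is over sets of blocks with $i\in U\subset Q_r(i)$ and over $\tau,\tau'$ that agree on $Q_r(i)$. Our mixing condition is
\begin{equation}\label{M}
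\liminf_{r\to\infty}\,r^{3d}\,\E\,\delta_r(0)=0\quad\text{for some }\ell\ge1.
\end{equation}
This is an averaged form of strong mixing on unions of blocks \cite{MO}, and it plays the role of the hypothesis in \cite{CMM}. It implies that the Gibbs measure $\mu$ is almost surely unique (Section~\ref{sec:pre}). The averaged autocorrelation function is then
\[
\bar C(t)=\E\,\mu(s_0\cdot P_ts_0).
\]
We call $f$ \emph{balanced} if $\int_{SO(N)}f(Rs)\,dR=0$ for all $s$, where $R$ acts on all the spins at once. The components of $s_0$ are balanced.

The upper bound, proved in Section~\ref{sec:upper}, holds in all dimensions and allows couplings of both signs.

\begin{theorem}\label{T1}
Assume \eqref{M}. There is $c>0$ such that every smooth balanced function $f$ of finitely many spins satisfies
\[
\E\,\mu\big((P_tf)^2\big)\le C_f\,e^{-c\sqrt t}\qquad\text{for all }t\ge0.
\]
\end{theorem}

A matching lower bound requires that the system without disorder can order. For a finite graph $\Gamma$, let $\av{\cdot}_{\Gamma,\gamma}$ be the expectation for the weight $\exp(\gamma\sum_{xy\in\Gamma}s_x\cdot s_y)$, and let $M_X=\sum_{x\in X}s_x$. We call $\gamma>0$ \emph{ordering} if there is $\kappa>0$ with the following property. For each $L\ge2$, some subgraph $\Gamma_L$ of $\Z^d$ with at most $L^d/\kappa$ vertices contains a set $X_L$ of $(2L)^d$ vertices such that
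\begin{equation}\label{ord}
\av{|M_{X_L}|^2}_{\Gamma_L,\gamma}\ge\kappa|X_L|^2.
\end{equation}
For instance, $\gamma$ is ordering if the pure model at inverse temperature $\gamma$ has long range order in cubes with free boundary.

\begin{theorem}\label{T2}
Assume \eqref{M} and one of the following:
\begin{itemize}
\item[(a)] $\P(J_e=0)>0$, $\P(J_e=1)>0$, and $\beta$ is ordering;
\item[(b)] $N=2$, $J_e\ge0$, and $\P(\beta J_e\ge\gamma)>0$ for some ordering $\gamma$.
\end{itemize}
Then $\bar C(t)\ge e^{-C\sqrt t}$ for all $t\ge1$. Moreover, for $d\ge3$ there is $\beta_0=\beta_0(d,N)$ such that every $\gamma\ge\beta_0$ is ordering.
\end{theorem}

\subsection{Dilute ferromagnets}
Let $p_c$ be the threshold of bond percolation on $\Z^d$. A standard coupling gives an explicit criterion for mixing.

\begin{proposition}\label{P1}
If $\E(1-e^{-2\beta|J_e|})<p_c$, then \eqref{M} holds with $\ell=1$.
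\end{proposition}

The \emph{dilute ferromagnet} is the model with $\P(J_e=1)=p$ and $\P(J_e=0)=1-p$. For it we obtain Bray's law with no unverified hypothesis. The law can also be read as a Lifshitz tail for the distribution function $\mathcal N$ of the relaxation rates, defined by $\bar C(t)=\int_{[0,\infty)} e^{-\lambda t}\,d\mathcal N(\lambda)$.

\begin{corollary}\label{C1}
Consider the dilute ferromagnet with $d\ge3$, $N\ge2$, $0<p<1$, $\beta\ge\beta_0$ and $p(1-e^{-2\beta})<p_c$. There are $c,C>0$ such that, for all large $t$ and all small $\lambda>0$,
\[
e^{-C\sqrt t}\le\bar C(t)\le e^{-c\sqrt t},\qquad
e^{-C/\lambda}\le\mathcal N(\lambda)\le e^{-c/\lambda}.
\]
\end{corollary}

For each $\beta\ge\beta_0$ this covers all $0<p\le p_c$ and an interval of concentrations at which there is an infinite cluster.

\subsection{The amplitude at low temperature}
Let $\cC_0$ be the percolation cluster of the origin. For $0<p<p_c$ the limit
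\[
\zeta(p)=-\lim_{k\to\infty}k^{-1}\log\P(|\cC_0|=k)
\]
exists and is positive \cite[Theorem 6.78]{Gri}. Let $B^-(\beta)$ and $B^+(\beta)$ be the lower and upper limits of $-t^{-1/2}\log\bar C(t)$ as $t\to\infty$.

\begin{theorem}\label{T3}
Consider the dilute ferromagnet with $d\ge3$, $N\ge2$ and $0<p<p_c$. Then $B^-(\beta)\ge2\sqrt{(N-1)\zeta(p)}$ for every $\beta$, and
\[
\lim_{\beta\to\infty}B^-(\beta)=\lim_{\beta\to\infty}B^+(\beta)=2\sqrt{(N-1)\zeta(p)}.
\]
\end{theorem}

Our unconditional results do not cover the whole Griffiths phase. Theorems \ref{T1} and \ref{T2} reduce the rest to two equilibrium statements, which we do not prove: that \eqref{M} holds throughout the paramagnetic phase, and that every $\beta$ above the pure critical value is ordering. We also do not prove that $B^-=B^+$ at a fixed temperature.

Section~\ref{sec:pre} contains the reduction to finite volume and two elementary inequalities. Theorem~\ref{T1} and Proposition~\ref{P1} are proved in Section~\ref{sec:upper}. Theorems \ref{T2} and \ref{T3} and Corollary~\ref{C1} are proved in Section~\ref{sec:lower}. The infrared bound is in the Appendix.

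\section{Preliminaries}\label{sec:pre}

Condition \eqref{M} implies uniqueness. Indeed, couple two Gibbs measures on a finite set $I$ of blocks, one block at a time. Given the earlier blocks, the law of the block $i$ is a mixture of the marginals $\mu_U^\tau|_i$, where $U$ is $Q_r(i)$ without the earlier blocks. The two marginals on $I$ are therefore within $\sum_{i\in I}\delta_r(i)$ of each other. This sum tends to zero almost surely along a subsequence.

All the estimates below are made on the torus $\Lambda=(\Z/K\Z)^d$, with the couplings taken from a fundamental domain centered at the origin. We keep the symbols $\mu$, $P_t$, $\bar C$ for the objects on $\Lambda$. As $K\to\infty$, the measures converge by uniqueness, and $P_tf$ converges uniformly for smooth local $f$ by the usual construction of the dynamics (see, e.g., \cite{SZ}). It is thus enough to prove bounds that are uniform along some sequence $K\to\infty$.

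Constants $c,C$ never depend on $K$ or on the realization of $J$. We write $|z|$ for the $\ell^\infty$ distance from $z$ to $0$ in $\Lambda$, and $\|f\|$ for the supremum norm. The Dirichlet form is
\[
\cE(f)=-\mu(f\cL f)=\sum_x\mu(|\nabla_xf|^2).
\]
For a pair $\alpha=(a,a')$ with $a<a'$, let $L_x^\alpha=s_x^a\partial_{s_x^{a'}}-s_x^{a'}\partial_{s_x^a}$. These fields generate the rotations of $s_x$, and $\sum_\alpha(L_x^\alpha f)^2=|\nabla_xf|^2$. The first lemma is the familiar finite speed of propagation.

\begin{lemma}\label{L:speed}
For smooth local $f$ there is $C_f\ge1$ such that $\|\nabla_zP_tf\|\le e^{-|z|}$ whenever $|z|\ge C_f(1+t)$.
\end{lemma}

\begin{proof}
Since $L_z^\alpha$ is a Killing field, $[L_z^\alpha,\cL]=\sum_x\nabla_x(L_z^\alpha H)\cdot\nabla_x$. Only $z$ and its neighbors contribute to this sum. By Duhamel's formula, $a(t)=\sum_{z,\alpha}e^{2|z|}\|L_z^\alpha P_tf\|$ satisfies $a(t)\le a(0)+C\int_0^ta$. Hence $a(t)\le a(0)e^{Ct}$.
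\end{proof}

The continuous symmetry enters through the next inequality. It assumes nothing about the state inside each part.

\begin{lemma}\label{L:rot}
Let a finite set $X$ be partitioned into $X_1,\dots,X_k$, and let $n_x$ be the size of the part containing $x$. Let $\nu$ be a probability measure on $\Sp^X$ that is invariant when the spins of any one part are rotated together. Then every smooth balanced $g$ satisfies
\[
\nu(g^2)\le C_N\sum_{x\in X}n_x\,\nu(|\nabla_xg|^2).
\]
\end{lemma}

\begin{proof}
Fix $s$. The function $(R_1,\dots,R_k)\mapsto g(R_1s_{X_1},\dots,R_ks_{X_k})$ has mean zero on $SO(N)^k$, as one sees by replacing each $R_j$ with $RR_j$ and averaging over $R$. The Poincar\'e constant $C_N$ of the compact connected group $SO(N)$ is also that of its powers. The squared gradient in $R_j$ equals
\[
\sum_\alpha\Big(\sum_{x\in X_j}L_x^\alpha g\Big)^2\le|X_j|\sum_{x\in X_j}|\nabla_xg|^2.
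\]
Apply the Poincar\'e inequality, integrate over $s$, and use the invariance of $\nu$.
\end{proof}

The lower bounds rest on a variational estimate in the spirit of \cite{DRS}.

\begin{lemma}\label{L:var}
Fix $Y\subset\Lambda$, $n\ge1$ and $\kappa>0$. Let $\Omega$ be a disorder event on which some $X\subset Y$ satisfies $|X|=n$ and $\mu(|M_X|^2)\ge\kappa n^2$. Then
\[
\bar C(t)\ge\frac{\kappa n}{|Y|}\,\P(\Omega)\exp\Big(-\frac{(N-1)t}{\kappa n}\Big).
\]
\end{lemma}

\begin{proof}
Summing over components, $\cE(M_X)=(N-1)n$. On $\Omega$, Jensen's inequality for the spectral measure of $M_X$ and the Cauchy--Schwarz inequality give
\[
\kappa n^2e^{-(N-1)t/(\kappa n)}\le\mu(|P_{t/2}M_X|^2)\le n\sum_{x\in Y}\mu(|P_{t/2}s_x|^2).
\]
Each term of the last sum has expectation $\bar C(t)$.
\end{proof}

\section{The upper bound under the mixing condition}\label{sec:upper}

\subsection{Good and bad cells}
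Let $\eta>0$ be a small dimensional constant, to be fixed in Lemma~\ref{L:tail}. For $r\ge1$ put
\[
m=r+1,\quad D=(2m+1)^d,\quad\theta=m^{-d},\quad\varepsilon=\frac{\theta}{6D},\quad a_0=3\cdot5^d.
\]
By \eqref{M} we can fix $r$ so that
\begin{equation}\label{choice}
m^d\varepsilon^{-1}\E\,\delta_r(0)\le\eta,\qquad
8\pi d\beta\ell^d\,a\,\theta^{a/a_0}\le\eta^a\quad\text{for all }a\ge a_0.
\end{equation}
Let $K$ be a large multiple of $\ell m$, and group the blocks into cubic \emph{cells} of $m^d$ blocks. Distance and connectedness of cells refer to the $\ell^\infty$ metric on their labels.

A cell is \emph{good} if $\delta_r(i)\le\varepsilon$ for each of its blocks $i$, and \emph{bad} otherwise. By \eqref{choice} a cell is bad with probability at most $\eta$. This event depends only on the couplings inside the union of the cell and its neighbors. Let $G$ and $B$ be the unions of the good and of the bad cells.

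We first expand expectations in the good region into local functions of the boundary condition. The recursion is modeled on the sampling algorithm of Anand and Jerrum \cite{AJ}.

\begin{lemma}\label{L:exp}
Let $W\subset G$ be a set of blocks, let $j$ be any block, and let $F$ be a bounded scalar or vector function of the spins in $Q_1(j)$. Then
\[
\mu_W^\tau(F)=\sum_wF_w(\tau),\qquad
\sum_{w:\,k(w)=k}\|F_w\|\le\theta^k\|F\|\quad(k\ge0).
\]
Here each index $w$ has an order $k(w)\ge0$, and $F_w$ depends only on the spins in $A_w\setminus W$. The set $A_w$ is a connected set of at most $5^d(k(w)+1)$ cells, and $Q_1(j)\subset A_w\subset Q_{(k(w)+3)m}(j)$. In particular,
\begin{equation}\label{osc}
|\mu_W^\tau(F)-\mu_W^{\tau'}(F)|\le Ce^{-ch}\|F\|\quad\text{if }\tau=\tau'\text{ on }Q_h(j).
\end{equation}
\end{lemma}

\begin{proof}
We work with pairs $(F,I)$, where $I\subset W$ and $F$ depends only on the spins in $I\cup W^c$. Initially $I=W\cap Q_1(j)$. If $I$ is empty we stop, since then $\mu_W^\tau(F)=F(\tau)$.

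Otherwise let $i$ be the first block of $I$ in a fixed order. Put $I'=I\setminus\{i\}$ and $U=(W\cap Q_r(i))\setminus I'$. As $U\cap I=\{i\}$, the function $\mu_U^s(F)$ is obtained by integrating the block $i$ of $F$ against $\mu_U^s|_i$. Let $F'(s)$ be the same integral against $\mu_U^{\bar s}|_i$, where $\bar s$ equals $s$ on $Q_r(i)$ and a fixed unit vector elsewhere. Let $F''(s)=\mu_U^s(F)-F'(s)$. Then
\[
\mu_W^\tau(F)=\mu_W^\tau(F')+\mu_W^\tau(F''),\qquad\|F'\|\le\|F\|,\quad\|F''\|\le\varepsilon\|F\|,
\]
because $i\in G$. Both $(F',I')$ and $(F'',I'')$, with $I''=I'\cup\big((W\cap Q_m(i))\setminus Q_r(i)\big)$, are pairs of the same kind. We repeat the step on each of them.

The order $k$ of a branch is the number of its steps of the second type. Initially $|I|\le D$. Every step removes one block, and a step of the second type adds at most $D$. So a branch of order $k$ has length at most $(k+1)D$. A finished branch is determined by the positions of its steps of the second type. There are thus at most $\binom{(k+1)D}{k}\le(6D)^k$ finished branches of order $k$, of total norm at most $\theta^k\|F\|$.

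The same count applies to the unfinished branches of length $n$. They have $k\ge n/D-1$, so their total norm tends to zero as $n\to\infty$. This proves the expansion, with $w$ running over the finished branches.

Let $i_0=j$, and let $i_1,\dots,i_k$ be the blocks at which a branch takes steps of the second type. Each of these lies in $Q_m(i_u)$ for an earlier $i_u$. Every block at which any step is taken lies in $\bigcup_uQ_m(i_u)$, so $F_w$ depends only on $\bigcup_uQ_{2m}(i_u)$. We take for $A_w$ the cells within distance $2$ of the cells of $i_0,\dots,i_k$. Finally, only the terms with $(k+3)m>h$ contribute to the difference in \eqref{osc}.
\end{proof}

\subsection{Integrating out the good region}
The next lemma is proved by the block dynamics argument of \cite{DSVW}.

\begin{lemma}\label{L:poin}
There is a constant $C_P$ such that, for all $\tau$ and all smooth $f$,
\[
\Var_{\mu_G^\tau}(f)\le C_P\sum_{x\in G}\mu_G^\tau(|\nabla_xf|^2).
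\]
\end{lemma}

\begin{proof}
For a large integer $R$ let $W_i=G\cap Q_R(i)$. Let $W$ be one of these sets, and suppose that $s,s'$ differ only on a block $j\notin W$. Then $d\mu_W^{s'}/d\mu_W^s=F/\mu_W^s(F)$ on $\Sp^W$, where $F$ depends on $W\cap Q_1(j)$ and $C^{-1}\le F\le C$. For the marginals on $W\setminus Q_h(j)$, the density is $\mu^{\,\cdot}_{W\cap Q_h(j)}(F)/\mu_W^s(F)$. By \eqref{osc} it is within $Ce^{-ch}$ of $1$. Couple these marginals optimally and take $h$ to be a large multiple of $\log R$. The expected number of blocks of $W$ on which the two samples differ is at most
\[
(2h+1)^d+C(2R+1)^de^{-ch}\le C(\log R)^d.
\]

Let $n$ be the number of blocks of $\Lambda$. Consider the Markov operator $\Pi f(s)=n^{-1}\sum_i\mu_{W_i}^s(f)$, an average of orthogonal projections in $L^2(\mu_G^\tau)$. Start from two configurations that differ on one block $j\in G$. There are $(2R+1)^d$ choices of $i$ that remove the disagreement. At most $2d(2R+1)^{d-1}$ choices can create new ones, at most $C(\log R)^d$ on average. Fix $R$ so large that the expected number of disagreements after one step is at most $1-1/n$.

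Then $\Pi$ contracts the Lipschitz seminorm for the Hamming distance on blocks by the factor $1-1/n$. For bounded $f$ it follows that $\Var(\Pi^kf)=O((1-1/n)^{2k})$ as $k\to\infty$. By the spectral theorem the gap of $\Pi$ is at least $1/n$, that is,
\[
\Var_{\mu_G^\tau}(f)\le\sum_i\mu_G^\tau\big(\Var_{\mu^{\,\cdot}_{W_i}}f\big).
\]
Each $\mu_{W_i}^s$ has a density bounded above and below by constants, so it satisfies the Poincar\'e inequality with a uniform constant. Each site lies in at most $(2R+1)^d$ of the sets $W_i$. The lemma follows.
\end{proof}

Let $\nu$ be the marginal of $\mu$ on $B$. For $\rho\ge4\ell$, call a smooth function $f$ \emph{$\rho$-localized} if $\|f\|\le1$ and $\|\nabla_zf\|\le e^{-|z|}$ for $|z|\ge\rho$.

\begin{lemma}\label{L:grad}
Let $f$ be balanced and $\rho$-localized, and let $g(s_B)=\mu_G^s(f)$. Then $g$ is smooth and balanced, $\|g\|\le1$, and
\begin{gather}
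\mu(f^2)\le\nu(g^2)+C_P\cE(f),\qquad\sum_{y\in B}\nu(|\nabla_yg|^2)\le C\cE(f),\label{g1}\\
\|\nabla_yg\|\le Ce^{-c|y|}\quad\text{for }y\in B,\ |y|\ge3\rho.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
The function $g$ is balanced because $g(Rs_B)=\mu_G^s(f\circ R)$. The first inequality in \eqref{g1} follows from Lemma~\ref{L:poin}. Differentiation gives
\begin{equation}\label{g3}
|\nabla_yg|\le\mu_G^s(|\nabla_yf|)+\beta\sum_{x\in G,\ x\sim y}|\Cov(f,s_x)|,
\end{equation}
with covariances taken under $\mu_G^s$. By Lemma~\ref{L:poin}, $\Var(\sum_xv_x\cdot s_x)\le C_P\sum_x|v_x|^2$ for all vectors $v_x$. By duality,
\[
\sum_{x\in G}|\Cov(f,s_x)|^2\le C_P\Var(f)\le C_P^2\sum_{x\in G}\mu_G^s(|\nabla_xf|^2).
\]
Together with \eqref{g3} this proves the second inequality in \eqref{g1}.

Now let $|y|\ge3\rho$, let $x\sim y$ lie in the block $j\in G$, and put $h=\lfloor|y|/(4\ell)\rfloor$. The sites $z$ of $Q_h(j)$ have $|z|\ge|y|/2$. Freezing their spins therefore turns $f$ into a function $\tilde f$ with $\|f-\tilde f\|\le Ce^{-c|y|}$. Also $\Cov(\tilde f,s_x)=\Cov\big(\tilde f,\mu^{\,\cdot}_{G\cap Q_h(j)}(s_x)\big)$, which is $O(e^{-ch})$ by \eqref{osc}. Inserting these bounds in \eqref{g3} gives \eqref{g2}.
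\end{proof}

\subsection{Clusters that rotate independently}
Call a connected set $A$ of cells \emph{large} if it has $|A|\ge a_0$ cells, and \emph{small} otherwise. Let $H_B$ be the part of $H$ coming from the edges with both ends in $B$.

\begin{lemma}\label{L:eff}
The density of $\nu$ is proportional to $\exp(H_B+\sum_A\Phi_A)$, where $A$ runs over the connected sets of cells containing a bad cell. Each $\Phi_A$ is a bounded function of the spins in $A\cap B$ and is invariant under their common rotation. For large $A$ we have $2\|\Phi_A\|\le\eta^{|A|}$.
\end{lemma}

\begin{proof}
The density is proportional to $e^{H_B}Z(s_B)$, where $Z$ is the partition function of $G$. Fix $s_*\in\Sp$. For $y\in B$ let $\tau_y(u)$, $0\le u\le1$, be a shortest geodesic from $s_*$ to $s_y$, chosen as a measurable function of $s_y$. Then
\[
\log Z(s_B)=\text{const}+\beta\sum_{x\in G,\ y\in B,\ x\sim y}J_{xy}\int_0^1\mu_G^{\tau(u)}(s_x)\cdot\dot\tau_y(u)\,du,\qquad|\dot\tau_y|\le\pi.
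\]
Expand each $\mu_G^{\tau}(s_x)$ by Lemma~\ref{L:exp}, with $j$ the block of $x$. Let $\Phi_A$ collect the terms with $A_w=A$. In each such term $x,y\in A$, so $A$ contains a bad cell and $\Phi_A$ depends only on $A\cap B$.

At most $2d(\ell m)^d|A|$ edges $xy$ contribute to $\Phi_A$, and they do so through terms of order $k\ge5^{-d}|A|-1$. For large $A$ this is at least $1+|A|/a_0$. Since $m^d\theta=1$ and $\theta\le1/2$, we get $\|\Phi_A\|\le4\pi d\beta\ell^d|A|\,\theta^{|A|/a_0}$, and \eqref{choice} applies.

Finally, $Z$ is rotation invariant. We may therefore replace each $\Phi_A$ by its average over $SO(N)$, which increases neither its support nor its norm.
\end{proof}

We now add random bonds in the manner of Edwards and Sokal \cite{ES}. Among the sets of Lemma~\ref{L:eff}, declare all the small ones \emph{open}. Given $J$ and $s_B$, declare the large ones open independently, with probabilities
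\begin{equation}\label{open}
1-\exp\big(-\Phi_A(s_B)-\|\Phi_A\|\big)\le\eta^{|A|}.
\end{equation}
Let $\omega$ be the family of open sets. The connected components of their union are the \emph{clusters}. Every bad cell belongs to a cluster.

The conditional law $\nu_\omega$ of $s_B$ given $\omega$ has density proportional to
\[
\exp\Big(H_B+\sum_{A\text{ small}}\Phi_A\Big)\prod_{A\text{ large and open}}\big(e^{\Phi_A+\|\Phi_A\|}-1\big).
\]
Each edge term of $H_B$, and each $\Phi_A$ that appears here, is rotation invariant and involves a single cluster. Lemma~\ref{L:rot} thus applies to $\nu_\omega$ and to the partition of $B$ by the clusters. For $y\in B$ let $n_y$ be the number of sites of $B$ in the cluster of $y$, and put $n_y=0$ for $y\in G$. Let $\mathbf P$ be the joint law of $(J,s_B,\omega)$.

\begin{lemma}\label{L:tail}
If $\eta=\eta(d)$ is small enough, then $\mathbf P(n_y>n)\le Ce^{-cn}$ for all $y$ and $n$.
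\end{lemma}

\begin{proof}
There is $\chi=\chi(d)$ such that at most $\chi^a$ connected sets of $a$ cells contain a given cell. Let $F$ be such a set, and suppose it is covered by open sets. Then at least one of two events occurs.

The first is that at least $a/2$ cells of $F$ lie within distance $a_0$ of a bad cell. For a single cell this has probability at most $(2a_0+1)^d\eta$, and the range of dependence of these events depends only on $d$. Passing to a well separated subfamily, we bound the probability by $2^a(C_d\eta)^{c_da}$.

The second is that $\Sigma\ge a/2$, where $\Sigma$ is the total size of the large open sets meeting $F$. Put $z=(2\chi\eta)^{-1}>1$. By \eqref{open}, the conditional expectation of $z^\Sigma$ given $(J,s_B)$ is at most
\[
\exp\Big(\sum_{A\cap F\ne\emptyset}(\eta z)^{|A|}\Big)\le\exp\Big(a\sum_{k\ge1}2^{-k}\Big)=e^a.
\]
So this event has probability at most $e^az^{-a/2}$.

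For small $\eta$ both bounds are at most $(2\chi)^{-a}$. Summing over $F$, the cluster of $y$ has $a$ or more cells with probability at most $2^{1-a}$. Each cell has $(\ell m)^d$ sites, and the lemma follows.
\end{proof}

\subsection{A weak Poincar\'e inequality. Proof of Theorem~\ref{T1}}
Let $f$ be balanced and $\rho$-localized. It may depend on $J$. We claim that for $n\ge1$
\begin{equation}\label{weak}
\E\,\mu(f^2)\le Cn\,\E\,\cE(f)+C\rho^de^{-cn}+Ce^{-c\rho}.
\end{equation}
Let $g$ be as in Lemma~\ref{L:grad}. If $n_y\le n$ for all $|y|<3\rho$, then Lemma~\ref{L:rot} and \eqref{g2} give
\[
\nu_\omega(g^2)\le Cn\sum_{y\in B}\nu_\omega(|\nabla_yg|^2)+C\sum_{|y|\ge3\rho}n_ye^{-c|y|}.
\]
Otherwise we use $\nu_\omega(g^2)\le1$. By Lemma~\ref{L:tail}, the latter case has probability at most $C\rho^de^{-cn}$, and the $n_y$ have bounded means. Averaging over $\omega$ and $J$ and using \eqref{g1}, we obtain \eqref{weak}.

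Now let $f$ be as in the theorem, with $\|f\|\le1$, and let $T\ge1$. The semigroup commutes with rotations, so $P_tf$ is balanced. By Lemma~\ref{L:speed} it is $\rho$-localized for all $t\le T$, with $\rho=4\ell+C_f(1+T)$. The function $u(t)=\E\,\mu((P_tf)^2)$ has derivative $-2\E\,\cE(P_tf)$. Thus \eqref{weak} reads
\[
u(t)\le-C_1n\,u'(t)+\epsilon\quad(0\le t\le T),\qquad\epsilon=C\rho^de^{-cn}+Ce^{-c\rho}.
\]
Hence $e^{t/(C_1n)}(u(t)-\epsilon)$ is non-increasing on $[0,T]$, and $u(T)\le e^{-T/(C_1n)}+\epsilon$. The choice $n=\sqrt T$ completes the proof. \qed

\subsection{The percolation criterion. Proof of Proposition~\ref{P1}}
We adapt a coupling of Newman \cite{Ne}. Let $0\in U\subset Q_r(0)$, and let $\tau=\tau'$ on $Q_r(0)$. Given the spins, open each edge $e=xy$ touching $U$ independently, with probability
\[
1-\exp\big(-\beta|J_e|-\beta J_es_x\cdot s_y\big)\le p_e:=1-e^{-2\beta|J_e|}.
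\]
A closed edge contributes a constant factor to the joint weight. Given the states of any other edges, $e$ is open with probability at most $p_e$.

Start with $\mathcal R=\Z^d\setminus Q_r(0)$. While some unexamined edge $e$ touching $U$ has an end in $\mathcal R$, sample its state in both systems from the respective conditional laws, using the same new uniform variable $\xi_e$. We do so in such a way that $e$ is closed in both systems when $\xi_e>p_e$. When $\xi_e\le p_e$, add both ends of $e$ to $\mathcal R$.

At the end, all edges between $U\setminus\mathcal R$ and $\mathcal R$ are closed in both systems. The other edges touching $U\setminus\mathcal R$ are unexamined and lie inside $Q_r(0)$. The spins in $U\setminus\mathcal R$ therefore have the same conditional law in the two systems, and $\delta_r(0)$ is at most twice the probability that $0\in\mathcal R$.

After averaging over $J$, the edges with $\xi_e\le p_e$ form a Bernoulli percolation of parameter $\E p_e<p_c$. Its radius has an exponential tail \cite[Theorem 5.4]{Gri}, so $\E\,\delta_r(0)\le Ce^{-cr}$. \qed

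\section{Lower bounds and the amplitude}\label{sec:lower}

\subsection{A torus inside the lattice}
For $L\ge2$ and $b\ge1$, let $T_{L,b}$ be the graph obtained from $(\Z/2L\Z)^d$ by replacing every edge with a path of $b$ edges. We call the $n=(2L)^d$ original vertices \emph{nodes} and denote their set by $X_L$. The following estimate is proved in the Appendix.

\begin{lemma}\label{L:IR}
For $d\ge3$ there is $C=C(d,N,b)$ such that
\[
\av{|M_{X_L}|^2}_{T_{L,b},\beta}\ge(1-C\beta^{-1/2})\,n^2\qquad\text{for all }L\ge2,\ \beta\ge2.
\]
\end{lemma}

The paths must all have the same length for reflection positivity to hold. This can be arranged inside $\Z^d$.

\begin{lemma}\label{L:emb}
For $d\ge3$, the graph $T_{L,16}$ is isomorphic to a subgraph of $\Z^d$ whose nodes are the points of $6\{0,\dots,2L-1\}^d$.
\end{lemma}

\begin{proof}
We first draw a cycle in $\Z^2$ through the nodes $(6i,0)$, $0\le i<2L$, using axis-parallel segments. For $0\le i\le2L-3$ take the path
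\[
(6i,0),\ (6i+1,0),\ (6i+1,\pm2),\ (6i+11,\pm2),\ (6i+11,0),\ (6i+12,0),
\]
with the sign $(-1)^i$. Join the first two nodes by the path
\[
(0,0),\ (-1,0),\ (-1,-1),\ (-3,-1),\ (-3,-2),\ (5,-2),\ (5,0),\ (6,0).
\]
Join the last two by its image under $(u,v)\mapsto(12L-6-u,-v)$. These $2L$ paths have length $16$, have disjoint interiors, and form one cycle. Every point $(u,v)$ of the cycle other than a node satisfies:
\begin{itemize}
\item $|v|\le2$;
\item if $v=0$, then $u\equiv\pm1\pmod6$;
\item if $u\equiv0\pmod6$, then $v=\pm2$.
\end{itemize}

For each $j\in\Z/d\Z$ and each row of $6\{0,\dots,2L-1\}^d$ parallel to $e_j$, draw this cycle along the row, in the plane spanned by $e_j$ and $e_{j+1}$. Let $x$ be a point of such a copy other than a node, and consider its coordinates that are not divisible by $6$. There are three cases: they are $x_j$ and $x_{j+1}$; or only $x_j$, which is $\equiv\pm1$; or only $x_{j+1}$, which is $\equiv\pm2$. Since $d\ge3$, the point $x$ determines $j$ in every case. Since $|v|\le2$, it then determines the row. So different copies meet only at nodes, and their union is a subdivided product of $d$ cycles.
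\end{proof}

\subsection{Ordered regions. Proofs of Theorem~\ref{T2} and Corollary~\ref{C1}}
By Lemmas \ref{L:IR} and \ref{L:emb}, every sufficiently large $\gamma$ is ordering when $d\ge3$.

Let $\Gamma_L$ and $X_L$ be as in \eqref{ord}, and let $n=(2L)^d$. In case (a), let $\Omega$ be the event that $J_e=1$ on the edges of $\Gamma_L$ and $J_e=0$ on all other edges touching it. On $\Omega$ the spins of $\Gamma_L$ have the law $\av{\cdot}_{\Gamma_L,\beta}$. In case (b), let $\Omega$ be the event that $\beta J_e\ge\gamma$ on $\Gamma_L$. By Ginibre's inequality \cite{Gi}, $\mu(s_x\cdot s_y)$ is non-decreasing in the couplings when $N=2$ and they are non-negative.

In both cases $\P(\Omega)\ge e^{-Cn}$, and $\mu(|M_{X_L}|^2)\ge\kappa n^2$ on $\Omega$. Lemma~\ref{L:var} with $Y=X_L$ gives
\[
\bar C(t)\ge\kappa\exp\Big(-Cn-\frac{(N-1)t}{\kappa n}\Big).
\]
Choosing $n$ comparable to $\sqrt t$ proves Theorem~\ref{T2}.

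Since $\bar C(t)=\E\,\mu(|P_{t/2}s_0|^2)$, the bounds on $\bar C$ in Corollary~\ref{C1} follow from Proposition~\ref{P1} and Theorems \ref{T1} and \ref{T2}. For $\mathcal N$, use
\[
\bar C(t)-e^{-\lambda t}\le\mathcal N(\lambda)\le e^{\lambda t}\bar C(t),
\]
with $t=(2C/\lambda)^2$ on the left and $t=(c/(2\lambda))^2$ on the right. \qed

\subsection{The amplitude. Proof of Theorem~\ref{T3}}
Write $\zeta=\zeta(p)$.

\medskip\noindent{\bf Step I: the bound on $B^-$.}
The vector $f=P_ts_0$ depends only on the spins of $\cC_0$ and satisfies $f(Rs)=Rf(s)$. Hence
\[
(N-1)|f|^2=\sum_\alpha\Big|\sum_{x\in\cC_0}L_x^\alpha f\Big|^2\le|\cC_0|\sum_{x}|\nabla_xf|^2.
\]
It follows that $\bar C(t)\le\E\,e^{-(N-1)t/|\cC_0|}$. For $0<\zeta'<\zeta$ we have
\[
\frac{(N-1)t}{|\cC_0|}\ge2\sqrt{(N-1)\zeta't}-\zeta'|\cC_0|,\qquad\E\,e^{\zeta'|\cC_0|}<\infty.
\]
Therefore $B^-\ge2\sqrt{(N-1)\zeta}$.

\medskip\noindent{\bf Step II: likely clusters of small diameter.}
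An \emph{animal} is a finite connected subgraph of $\Z^d$. Its \emph{weight} is the probability that it is a percolation cluster. If vertex-disjoint animals are joined into one by adding $q$ edges, the new weight is at least $c_p^q$ times the product of the old ones, where $c_p=p(1-p)^{4d}$.

Fix $\epsilon>0$. For each animal with $k$ vertices containing $0$, mark one of its vertices on each face of its bounding box. The number of possible markings is polynomial in $k$. So for large $k$ there is a family $\cF$ of such animals, with a common box and common marks, of total weight at least $e^{-(\zeta+\epsilon)k}$.

Build a $j\times\dots\times j$ array of boxes by repeatedly reflecting this box in the half-integer hyperplanes that border it. Put in each box the reflected image of an arbitrary member of $\cF$. Join adjacent boxes by the edge between their facing marks. We get a family $\cF'$ of distinct animals with $k'=j^dk$ vertices and total weight at least $c_p^{dj^d}e^{-(\zeta+\epsilon)k'}$. They lie in a common box with at most $jk$ sites on each side, and they share a vertex $z$ on the face where the first coordinate is smallest.

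\medskip\noindent{\bf Step III: attaching them to a torus.}
Dilate the graph of Lemma~\ref{L:emb} by the factor $h=jk+3$. This gives a copy of $T_{L,16h}$ lying on the grid lines of $h\Z^d$. For each node $v$, place a translate of an arbitrary member of $\cF'$ in $v+[2,h-2]^d$, with $z$ in the hyperplane $x_1=v_1+2$.

Connect $z$ to the vertex $v+e_1$ of the torus by one step in the direction $-e_1$, followed by a fixed shortest path within $x_1=v_1+1$. This path has length at most $dh$ and meets the torus only at $v+e_1$.

Let $\Omega$ be the event that one of the animals so constructed is a percolation cluster. With $n=(2L)^d$,
\[
\P(\Omega)\ge\big(c_p^{17dh+dj^d}e^{-(\zeta+\epsilon)k'}\big)^n\ge e^{-(\zeta+2\epsilon)k'n},
\]
provided that $k$ and then $j$ are fixed large enough. Let $X$ be the set of the $k'n$ vertices of the attached members of $\cF'$. It lies in a deterministic set $Y$ with $|Y|\le h^dn$.

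\medskip\noindent{\bf Step IV: order.}
On any connected graph $\Gamma$ with $q\ge1$ edges,
\begin{equation}\label{energy}
\sum_{xy\in\Gamma}\av{|s_x-s_y|^2}_{\Gamma,\beta}\le C_N\,q\,\frac{\log\beta}{\beta}\qquad(\beta\ge2).
\end{equation}
Indeed, let $V=\frac\beta2\sum_{xy}|s_x-s_y|^2$ and $Z=\int e^{-V}ds$. Jensen's inequality gives $\av V\le\log\av{e^V}=-\log Z$. Restricting all the spins to one cap of radius $\beta^{-1/2}$ gives $-\log Z\le C_Nq\log\beta$.

Each attached piece meets the torus in a single vertex. By rotation invariance, integrating out its other spins produces a constant. So on $\Omega$ the nodes satisfy Lemma~\ref{L:IR}. Each $x\in X$ is joined to its node $v(x)$ by a path of bounded length, and each edge is used by a bounded number of these paths. Thus \eqref{energy} gives
\[
\sum_{x\in X}\mu(|s_x-s_{v(x)}|^2)\le Cn\beta^{-1}\log\beta,
\]
with $C$ independent of $L$ and $\beta$. Comparing $M_X$ with $k'M_{X_L}$, we conclude that $\mu(|M_X|^2)\ge\kappa(\beta)|X|^2$ on $\Omega$. Here $\kappa(\beta)$ does not depend on $L$ and tends to $1$ as $\beta\to\infty$.

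For large $\beta$, Lemma~\ref{L:var} now gives
\[
\bar C(t)\ge c\exp\Big(-(\zeta+2\epsilon)k'n-\frac{(N-1)t}{\kappa(\beta)k'n}\Big).
\]
The ratio of consecutive values of $n=(2L)^d$ tends to $1$. Optimizing in $L$ therefore yields
\[
B^+(\beta)\le2\sqrt{(N-1)(\zeta+2\epsilon)/\kappa(\beta)}.
\]
Let $\beta\to\infty$ and then $\epsilon\to0$. \qed

\appendix
\section{The infrared bound on a subdivided torus}

We prove Lemma~\ref{L:IR} by Gaussian domination, following the scheme of \cite{FSS,FILS}. The effective interaction between nodes is not of the Gaussian form used there, so we replace the shift of the spins by an orthogonal group acting inside the transfer operator. For a recent infrared bound with an interaction of Villain type, see \cite{Ha}. Constants in this appendix depend only on $d$, $N$ and $b$.

\subsection{The transfer operator}
After the interior spins of the paths are integrated out, the nodes have the weight $\prod_{uv}k(s_u,s_v)$. The product is over the edges of $(\Z/2L\Z)^d$, and $k>0$ is the kernel of the $b$-th power $\cK$ of the operator with kernel $e^{\beta s\cdot s'}$. We write $\av\cdot$ for the corresponding expectation.

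Let $\Pi_l$ be the projection onto the spherical harmonics of degree $l$, with kernel $\pi_l$. By the Funk--Hecke formula, $\cK=\sum_l\lambda_l\Pi_l$, where $\lambda_l$ is $I_{l+N/2-1}(\beta)^b$ times a positive factor independent of $l$. For $\alpha\ge0$ the modified Bessel functions at $\beta$ satisfy $0<I_{\alpha+1}\le I_\alpha$ and $I_\alpha=I_{\alpha+2}+2(\alpha+1)\beta^{-1}I_{\alpha+1}$. Hence
\begin{equation}\label{ratio}
1\le\lambda_l/\lambda_{l+1}\le(1+x_l)^b,\qquad x_l=(2l+N)/\beta.
\end{equation}

For an edge $uv$ put $p_l=\lambda_l\av{\pi_l(s_u,s_v)/k(s_u,s_v)}$. By symmetry this does not depend on the edge, and $\sum_lp_l=1$. Cut the torus into two mirror halves by the pair of hyperplanes, one of which bisects $uv$. Let $\Psi$ be the partition function of one half, as a function of its boundary spins. Then $p_l$ is a positive multiple of $(\Psi,(\Pi_l\otimes\cK\otimes\dots\otimes\cK)\Psi)$, so $p_l\ge0$.

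\begin{lemma}\label{L:mom}
For $\beta\ge2$,
\[
\sum_lp_l\max_{l'\ge0,\ |l'-l|=1}\frac{(\lambda_l-\lambda_{l'})^2}{\lambda_l\lambda_{l'}}\le C\beta^{-1/2}.
\]
\end{lemma}

\begin{proof}
For each integer $j\ge1$,
\[
\sum_lp_l\,\big(l(l+N-2)\big)^j=\av{\big((-\Delta_s)^jk\big)(s_u,s_v)/k(s_u,s_v)}.
\]
As a function of $s$, the kernel $k$ is a positive mixture of functions $e^{\beta\xi}$ with $\xi=s\cdot s''$ and $s''\in\Sp$. We have
\[
-\Delta e^{\beta\xi}=\big((N-1)\beta\xi-\beta^2(1-\xi^2)\big)e^{\beta\xi}\le(N-1)\beta e^{\beta\xi},
\qquad|\Delta^be^{\beta\xi}|\le C\beta^{2b}e^{\beta\xi}.
\]
Therefore $\sum_lp_lx_l^2\le C/\beta$ and $\sum_lp_l(1+x_l)^{2b}\le C$. By \eqref{ratio} and the inequality $(y-1)^2/y\le y-1$ for $y\ge1$, the maximum in the lemma is at most $b\,x_l(1+x_l)^b$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Gaussian domination}

\begin{lemma}\label{L:GD}
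For $\beta\ge2$ and every real function $h$ on the nodes,
\[
\av{\Big|\sum_{uv}(h_u-h_v)(s_u-s_v)\Big|^2}\le C\beta^{-1/2}\sum_{uv}(h_u-h_v)^2.
\]
\end{lemma}

\begin{proof}
Fix a component $a$, and let $S_a$ be multiplication by $s^a$. Let $\Pi=\Pi_0+\dots+\Pi_j$. The operator
\[
T_a=\Pi\,\cK^{-1/2}[S_a,\cK]\,\cK^{-1/2}\,\Pi
\]
is real, antisymmetric and of finite rank. For $t\in\R$ let $k_t$ be the kernel of $\cK^{1/2}e^{tT_a}\cK^{1/2}$. It is real and smooth, and $k_t(s,s')=k_{-t}(s',s)$. Thus
\[
Z(h)=\int\prod_{uv}k_{h_u-h_v}(s_u,s_v)\prod_uds_u
\]
does not depend on the orientation of the edges.

Cut the torus into two mirror halves through edges. Let $\Psi_+$ and $\Psi_-$ be the partition functions of the halves for these kernels. Since $e^{tT_a}$ is an orthogonal group,
\[
Z(h)=\Big(\bigotimes_{uv}\big(e^{-h_uT_a}\cK^{1/2}\big)\Psi_+,\ \bigotimes_{uv}\big(e^{-h_vT_a}\cK^{1/2}\big)\Psi_-\Big),
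\]
where $uv$ runs over the cut edges, with $u$ in the first half. Hence $Z(h)^2\le Z(h^+)Z(h^-)$, where $h^\pm$ are the symmetric extensions of the two halves of $h$.

Among the finitely many functions with values in the range of a given $h$, take a maximizer of $|Z|$ with the fewest non-constant edges. Suppose it has such an edge, and reflect through that edge. Both extensions are maximizers, and one of them has fewer non-constant edges, a contradiction. So $|Z(h)|\le Z(0)$ for all $h$.

Let $q_a$ be the kernel of $\Pi[S_a,\cK]\Pi$, and $r_a$ that of $\cK^{1/2}T_a^*T_a\cK^{1/2}$. Then $k_t=k+tq_a-\frac{t^2}2r_a+O(t^3)$. The second derivative of $Z(th)$ at $t=0$ is non-positive, which means that
\begin{equation}\label{second}
\av{\Big(\sum_{uv}(h_u-h_v)\frac{q_a}{k}(s_u,s_v)\Big)^2}
\le\sum_{uv}(h_u-h_v)^2\av{\Big(\frac{q_a^2}{k^2}+\frac{r_a}{k}\Big)(s_u,s_v)}.
\end{equation}

The operator with kernel $\sum_ar_a$ commutes with $O(N)$, so it equals $\sum_{l\le j}\rho_l\Pi_l$ for some numbers $\rho_l$. Let $Y$ be a normalized harmonic of degree $l\le j$. Multiplication by $s^a$ changes the degree by $\pm1$, and so
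\[
\rho_l=\sum_{0\le l'\le j,\ |l'-l|=1}\frac{(\lambda_l-\lambda_{l'})^2}{\lambda_{l'}}\sum_a\|\Pi_{l'}S_aY\|_2^2,
\qquad\sum_a\|S_aY\|_2^2=1.
\]
By Lemma~\ref{L:mom}, $\sum_a\av{r_a/k}=\sum_{l\le j}p_l\rho_l/\lambda_l\le C\beta^{-1/2}$, uniformly in $j$.

Sum \eqref{second} over $a$ and let $j\to\infty$. Then $q_a\to(s^a-s'^a)k$ in $L^2(\Sp\times\Sp)$. For fixed $L$ and $\beta$, both $1/k$ and the Gibbs density are bounded, so we may pass to the limit. We obtain the lemma with the constant $\av{|s_u-s_v|^2}+C\beta^{-1/2}$. The first term is at most $C\beta^{-1}\log\beta$, by \eqref{energy}, the Cauchy--Schwarz inequality along each path, and the symmetry of the torus.
\end{proof}

\subsection{Proof of Lemma~\ref{L:IR}}
Let $h$ run over a real orthonormal eigenbasis of the graph Laplacian of $(\Z/2L\Z)^d$, with eigenvalues $e(h)\ge0$. Then
\[
\sum_{uv}(h_u-h_v)(s_u-s_v)=e(h)\sum_uh_us_u,\qquad\sum_{uv}(h_u-h_v)^2=e(h).
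\]
For non-constant $h$, Lemma~\ref{L:GD} gives $\av{|\sum_uh_us_u|^2}\le C\beta^{-1/2}/e(h)$. By Parseval's identity,
\[
n=\sum_u|s_u|^2\le\frac1n\av{|M_{X_L}|^2}+C\beta^{-1/2}\sum_{e(h)>0}\frac1{e(h)}.
\]
For $d\ge3$ the last sum is at most $C_dn$, which proves the lemma. \qed

\end{document}
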